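\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\bm 1}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bx}{\bm x}
\newcommand{\bz}{\bm z}
\newcommand{\bg}{\bm g}
\newcommand{\bb}{\bm b}
\newcommand{\bq}{\bm q}
\newcommand{\be}{\bm e}

\title{Short Proofs of Consistency and Asymptotic Normality\\ in the Plackett--Luce Model}
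\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Xu proved that the full, marginal and quasi-maximum likelihood estimators in the Plackett--Luce model are uniformly consistent on every rapidly expanding sequence of comparison hypergraphs. We give a three-step proof of this theorem with the same hypotheses, rate and probability. It treats all the estimators together, obtains their existence as a by-product, and uses a chain of level sets that is admissible by construction. We also give a short proof of asymptotic normality, in which resampling a single comparison replaces the leave-one-out analysis and its extra assumptions. The stated normality theorem for deterministic designs omits a centering term and can fail on very dense, unbalanced hypergraphs. We compute this term and show that the stated limit holds exactly when it is negligible. The results for random hypergraphs follow without any correction.
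\end{abstract}

\noindent\textbf{Keywords:} Asymptotic normality; entrywise error; hypergraph; level sets; Plackett--Luce model.

\section{Introduction}

Finishing orders, ranked ballots and preference surveys each rank a few objects at a time. The Plackett--Luce (PL) model \cite{Luce,Plackett} merges such data by giving every object a latent utility; its pairwise case is the Bradley--Terry (BT) model \cite{BT}. When the number of objects grows, the accuracy of the estimated utilities depends on the hypergraph that records which objects were compared.

Han and Xu \cite{HX} developed an asymptotic theory for deterministic hypergraphs. Their main theorem \cite[Theorem 5.1]{HX} bounds the entrywise error of the marginal maximum likelihood estimator (MLE) and the quasi-MLE (QMLE) by an expansion parameter $\Gamma_n$. A companion result \cite[Theorem 5.2]{HX} concerns asymptotic normality. This paper gives short, self-contained arguments for both.

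\subsection{Related Work}

Entrywise theory for the BT model began with complete graphs \cite{SY}. Homogeneous random designs were later analyzed by leaving one object out \cite{CFMW,GSZ,FLWY}. A different method follows nested level sets of the error vector. It was developed for pairwise data in \cite{HYTC,HXC}, carried to hypergraphs in \cite{HX}, and extended to models with covariates in \cite{DHJX,LLHX}. We keep the level sets and the union bound over cuts from this line of work.

Two recent papers treat the BT model on arbitrary graphs. Yang and Ma \cite{YM} show that the level sets of the error shrink geometrically and obtain a bound in terms of algebraic connectivity. Han, Luo and Xu \cite{HLX}, building on the electrical viewpoint of \cite{Chen}, localize with a surrogate likelihood. They obtain resistance bounds and a central limit theorem for utility differences. These bounds are often sharper than $\Gamma_n$. However, they do not cover multiway comparisons, where the Hessian is random, and they do not imply \cite[Theorem 5.1]{HX} even for pairwise data (Remark~\ref{rem:pairwise}).

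Several of our tools are borrowed. Constrained maximizers serve as auxiliary estimators in \cite{GSZ,HX}, and testing the score equation against a voltage is central to \cite{Chen,HLX}. Our resampling step is of Efron--Stein type \cite{ES}; similar second-moment computations occur in algorithmic stability \cite{BE} and discrete Malliavin calculus \cite{DH}. Inequality \eqref{eq:res} is an elementary isoperimetric resistance bound in the spirit of \cite{BK}, and \eqref{eq:flow} is a version of the electrical-flow bound of \cite{KM}. The effect of the identifying constraint on variances is studied in \cite{WJN}.

\subsection{Contributions}

\begin{itemize}
\item We prove \cite[Theorem 5.1]{HX} at full strength (Theorem~\ref{thm:uc}, proved in Appendix~\ref{app:uc}). The original argument establishes existence separately and builds two chains with prescribed step lengths. It then verifies their admissibility by inequalities between ratios of exponential sums, once for each type of estimator. We maximize over vectors of oscillation at most one and choose each level of a single chain as a median. The median makes the chain admissible, and one Laplacian identity bounds its steps for every estimator.

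\item We prove asymptotic normality (Theorem~\ref{thm:an}) without leave-one-out estimators or their spectral gaps, so Assumptions 9--10 of \cite{HX} are not needed. Theorem 5.2 of \cite{HX} cannot be proved exactly as printed, because it has a counterexample (Proposition~\ref{prop:ex}). We give the correct variance and a necessary and sufficient condition for the printed conclusion.

\item We recover the four theorems of \cite{HX} on random designs (Theorems~\ref{thm:ruc}--\ref{thm:ran}). One elementary inequality replaces the case analysis for block models.
\end{itemize}

\subsection{Organization}

Sections~\ref{sec:setup} and~\ref{sec:est} describe the model and the estimators. Sections~\ref{sec:random} and~\ref{sec:det} state the results for random and deterministic designs. The appendices contain all proofs, and no result of \cite{HX} is used in them. For the main theorem, only Appendices~\ref{app:prep}--\ref{app:uc} are needed. Numbered references to \cite{HX} follow its arXiv version.

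\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\be_k$ for a coordinate vector, $\one_U$ for the indicator vector of $U\subseteq[n]$, and $\one=\one_{[n]}$. A set $U$ is \emph{proper} if $\emptyset\ne U\ne[n]$. For $\bz\in\mathbb R^n$, let $\osc(\bz)=\max_kz_k-\min_kz_k$. Constants in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $B$ and $M$ in Assumption~\ref{as:bdd} and, for block models, on the number of blocks.

\section{Problem Set-up}\label{sec:setup}

\subsection{The PL Model and Comparison Data}

There are $n\ge2$ objects with utility vector $\bu^*$, normalized by $\one^\top\bu^*=0$. For $i\in[N]$, the objects of a set $T_i\subseteq[n]$ of size $m_i\ge2$ are ranked as $\pi_i(1)\succ\dots\succ\pi_i(m_i)$. The rankings are independent, with
\[
\mathbb P(\pi_i=\pi)=\prod_{t=1}^{m_i}\frac{\exp(u^*_{\pi(t)})}{\sum_{s\ge t}\exp(u^*_{\pi(s)})}.
\]
Equivalently, $\pi_i$ lists in increasing order independent exponential variables with rates $\exp(u_j^*)$, $j\in T_i$. The following assumption is in force throughout.

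\begin{assumption}\label{as:bdd}
There are constants $B$ and $M$ with $\|\bu^*\|_\infty\le B$ and $\max_im_i\le M$.
\end{assumption}

\subsection{Comparison Graphs}

The sets $T_i$, which may repeat, are the edges of a hypergraph on $[n]$. Deterministic hypergraphs are assumed connected. Let $N_k$ count the edges containing $k$, and $N_{jk}$ those containing both $j$ and $k$. Put $N_+=\max_kN_k$ and $N_-=\min_kN_k$. The boundary $\partial U$ is the set of indices $i$ such that $T_i$ meets both $U$ and $U^c$. Define
\[
\osc_i(\bz)=\max_{j\in T_i}z_j-\min_{j\in T_i}z_j,\qquad
[\bz]_1=\sum_i\osc_i(\bz),\qquad [\bz]_2^2=\sum_i\osc_i(\bz)^2 .
\]

We also consider the two random models of \cite{HX}, in which edges are present independently. In the \emph{nonuniform random hypergraph model} (NURHM), each set of size $m\in\{2,\dots,M\}$ is present with a probability in $[p^{(m)},q^{(m)}]$, and we put
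\[
\xi_-=\sum_mn^{m-1}p^{(m)},\qquad \xi_+=\sum_mn^{m-1}q^{(m)},\qquad \kappa=\xi_+/\xi_- .
\]
The \emph{hypergraph stochastic block model} (HSBM) has a fixed number of blocks $V_1,\dots,V_K$ and only edges of size $M$. An $M$-set is present with probability $\omega_a$ if it lies in $V_a$, and with probability $\omega_0$ if it lies in no block. This is a NURHM with $\xi_-=n^{M-1}\min_a\omega_a$ and $\xi_+=n^{M-1}\max_a\omega_a$.

\section{Utility Estimation}\label{sec:est}

Each estimator $\bw$ maximizes a function $l=\sum_i\ell_i$ subject to $\one^\top\bu=0$. The \emph{marginal MLE} uses the top $y_i$ positions of $\pi_i$, where $1\le y_i\le m_i$:
\[
\ell_i(\bu)=\sum_{t\le y_i}\Big[u_{\pi_i(t)}-\log\sum_{s\ge t}\exp(u_{\pi_i(s)})\Big].
\]
This includes the choice-one MLE ($y_i=1$) and the full MLE ($y_i=m_i$). The \emph{QMLE} uses all implied pairwise outcomes:
\[
\ell_i(\bu)=\sum_{t<s}\Big[u_{\pi_i(t)}-\log\big\{\exp(u_{\pi_i(t)})+\exp(u_{\pi_i(s)})\big\}\Big].
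\]
Write $\bg_i=\nabla\ell_i(\bu^*)$ and $\bg=\sum_i\bg_i$, with coordinates $g_k$, and let
\[
\K=\{\bx\in\mathbb R^n:\one^\top\bx=0,\ \osc(\bx)\le1\}.
\]
The next lemma lists the properties shared by all the estimators. Part (iv) is used only for normality.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] Each $\ell_i$ is concave and invariant under common shifts. For $s=1,2,3$ and all $\bu$, we have $|\nabla^s\ell_i(\bu)[\bz_1,\dots,\bz_s]|\lesssim\prod_{t\le s}\osc_i(\bz_t)$.
\item[(ii)] The vectors $\bg_i$ are independent and have mean zero.
\item[(iii)] For $\bx\in\K$ and every outcome, $-\nabla^2\ell_i(\bu^*+\bx)$ is the Laplacian of the complete graph on $T_i$ with all weights $\asymp1$.
\item[(iv)] $\Var(\bz^\top\bg_i)\asymp\osc_i(\bz)^2$ for all $\bz$.
\end{enumerate}
\end{lemma}

Thus $L=-\E\nabla^2l(\bu^*)$ is a weighted Laplacian $D-W$, where $D=\operatorname{diag}(d_1,\dots,d_n)$, and
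\begin{equation}\label{eq:L}
W_{jk}\asymp N_{jk},\qquad d_k\asymp N_k,\qquad \bz^\top L\bz\asymp[\bz]_2^2\asymp\Var(\bz^\top\bg).
\end{equation}
The normalizing constant for coordinate $k$ is given by
\[
\rho_k^2=d_k^2/\Var(g_k)\asymp N_k .
\]
For the marginal MLE, $\rho_k^2=d_k=\sum_{i:k\in T_i}\sum_{t\le y_i}\E[p_{ikt}(1-p_{ikt})]$. Here $p_{ikt}$ is the conditional probability that $\pi_i(t)=k$ given the earlier positions. This is $\rho_{k,1}^2$ of \cite{HX}. For the QMLE, $d_k$ and $\Var(g_k)$ are the sums of $\theta_{k,2}$ and $\theta_{k,3}$ in \cite{HX}, so $\rho_k^2=\rho_{k,2}^2$.

\section{Asymptotic Results for Random Comparison Graphs}\label{sec:random}

\begin{thm}[Uniform consistency]\label{thm:ruc}
Let $\varepsilon_n=\kappa\sqrt{(\log n)^3/\xi_-}$ in a NURHM and $\varepsilon_n=\sqrt{(\log n)^3/\xi_-}$ in an HSBM. If $\varepsilon_n\to0$, then almost surely, for all large $n$, the marginal MLE and the QMLE exist uniquely and satisfy $\|\bw-\bu^*\|_\infty\lesssim\varepsilon_n$.
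\end{thm}

\begin{thm}[Asymptotic normality]\label{thm:ran}
In either model, suppose that $\kappa^9(\log n)^8/\xi_-\to0$ and $\kappa^3/n\to0$. Then $\rho_k(w_k-u_k^*)\to N(0,1)$ in distribution for each fixed $k$, for both the marginal MLE and the QMLE.
\end{thm}

Theorem~\ref{thm:ruc} is \cite[Theorems 4.1--4.2]{HX}. Theorem~\ref{thm:ran} contains \cite[Theorems 4.3--4.4]{HX}, which require $\kappa^{13}$ or $\kappa^{11}$ in place of $\kappa^9$, and $\kappa^5(\log n)^2$ in place of $\kappa^3$.

\section{Asymptotic Results for Deterministic Comparison Graphs}\label{sec:det}

\subsection{Uniform Consistency}

\begin{defn}[\cite{HX}]
For proper $U$, put $h(U)=|\partial U|/\min\{|U|,|U^c|\}$, and let $h=\min_Uh(U)$. Nonempty sets $A_1\subsetneq\dots\subsetneq A_J$ form an \emph{admissible sequence} if, for each $j<J$, at least half of the edges in $\partial A_j$ are contained in $A_{j+1}$. Let
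\[
\Gamma_n=\max\sum_{j=1}^{J-1}\sqrt{\frac{\log n}{h(A_j)}},
\]
where the maximum is over admissible sequences. A hypergraph sequence is \emph{rapidly expanding} if $\Gamma_n\to0$.
\end{defn}

\begin{thm}[Uniform consistency]\label{thm:uc}
There is a constant $C=C(B,M)$ such that, whenever $C\Gamma_n<1$, the following holds with probability at least $1-n^{-3}$. The marginal MLE and the QMLE both exist uniquely, and each satisfies
\[
\|\bw-\bu^*\|_\infty\le C\Gamma_n .
\]
In particular, this holds for all large $n$ along any rapidly expanding sequence.
\end{thm}

\begin{remark}\label{rem:pairwise}
Attach a vertex of degree $\lfloor(\log n)^{3/2}\rfloor$ to the complete graph on $n-1$ vertices. Apart from that vertex and its complement, every proper set has $h(U)\gtrsim n$. Admissibility gives $|\partial A_j|\le2n|A_{j+1}\setminus A_j|$, so $J\lesssim\log n$ and $\Gamma_n\lesssim(\log n)^{-1/4}$. The algebraic connectivity is $O((\log n)^{3/2})$. Hence the bound of \cite{YM} diverges, and the hypothesis of \cite[Theorem 4.1]{HLX} fails.
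\end{remark}

The following lemma bounds $\Gamma_n$ for both random models.

\begin{lemma}\label{lem:block}
Partition $[n]$ into a fixed number of blocks $V_a$. Let $\beta_{ab}=\beta_{ba}\gtrsim\xi/n$ for some $\xi>0$, and put $\beta(U)=\sum_{a,b}\beta_{ab}|V_a\cap U||V_b\setminus U|$. Suppose that $\beta(U)\lesssim|\partial U|\lesssim\chi\beta(U)$ for all $U$, where $\chi\ge1$. Then $h\gtrsim\xi$ and $\Gamma_n\lesssim\chi\sqrt{(\log n)^3/\xi}$.
\end{lemma}

\subsection{Asymptotic Normality}

We begin with a limit theorem for general contrasts, which needs no spectral assumption.

\begin{prop}\label{prop:clt}
Let $\bb=\bb_n\ne0$ be deterministic with $\one^\top\bb=0$, and let $\bv$ solve $L\bv=\bb$. If $\Gamma_n\to0$ and $\Gamma_n^2[\bv]_1/[\bv]_2\to0$, then
\[
\bb^\top(\bw-\bu^*)\big/\sqrt{\Var(\bv^\top\bg)}\to N(0,1).
\]
\end{prop}

To treat a single coordinate $k$, let $\mathcal L=D^{-1/2}LD^{-1/2}$, let $\lambda\in(0,2]$ be its second smallest eigenvalue, and let $\mathfrak r=\max_{j\ne j'}N_{jj'}/N_j$.

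\begin{assumption}\label{as:an}
$\Gamma_n^2\sqrt{N_k}\,\log(nN_+/N_-)/\lambda\to0$ and $\mathfrak r/\lambda\to0$.
\end{assumption}

This is weaker than \cite[Assumption 8]{HX}, which reads
\begin{equation}\label{eq:HX}
\frac{\log n}{\mathfrak s}\max\Big\{\frac{\Gamma_n^2N_+}{\sqrt{N_-}},\ \sqrt{\mathfrak r}\Big\}\to0,\qquad \mathfrak s=\min\{\lambda,\,2-\lambda_{\max}(\mathcal L)\}.
\end{equation}
Indeed, $\mathfrak s\le\lambda$, $\mathfrak r\le1$, and $\log(nN_+/N_-)\lesssim\sqrt{N_+/N_-}\,\log n$.

Define the degree weights $\bm\mu$, a vector $\bq$, and the \emph{centering variance} $\eta_n$ by
\[
\mu_j=\frac{d_j}{\sum_{j'}d_{j'}},\qquad L\bq=\bm\mu-\frac{\one}{n},\quad \bm\mu^\top\bq=0,\qquad \eta_n=\Var(\bq^\top\bg).
\]

\begin{thm}[Asymptotic normality]\label{thm:an}
Under Assumption~\ref{as:an}, the following hold for every marginal MLE and for the QMLE.
\begin{enumerate}
\item[(i)] $\rho_k\{w_k-u_k^*-\bm\mu^\top(\bw-\bu^*)\}\to N(0,1)$.
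\item[(ii)] $(\rho_k^{-2}+\eta_n)^{-1/2}(w_k-u_k^*)\to N(0,1)$, and $\eta_n\lesssim1/(\lambda nN_-)$.
\item[(iii)] $\rho_k(w_k-u_k^*)\to N(0,1)$ if and only if $N_k\eta_n\to0$.
\end{enumerate}
\end{thm}

Theorem 5.2 of \cite{HX} asserts the limit in (iii) under \eqref{eq:HX}, adding their Assumption 9 or 10 for general marginal MLEs. By (iii), we obtain that assertion in every case in which it is true.

The condition $N_k\eta_n\to0$ is usually automatic. The pair $(U,[n])$ is admissible for every proper $U$, so
\begin{equation}\label{eq:h}
\Gamma_n^2\ge\frac{\log n}{h}\ge\frac{\log n}{N_-}.
\end{equation}
Also $\mathfrak r\ge1/n$. Hence \eqref{eq:HX} gives $N_+/(\lambda N_-)=o(\sqrt{N_-})$ and $1/\lambda=o(\sqrt n)$. By (ii), it follows that $N_k\eta_n\to0$ whenever $N_-=O(n^2)$ or $N_+/N_-=O(\sqrt n)$. The condition cannot, however, be omitted.

\begin{prop}\label{prop:ex}
Let the edges be all $5$-subsets of $[n]$ and all $6$-subsets of $V_1=[\lfloor n/2\rfloor]$. Then \eqref{eq:HX} and \cite[Assumption 10]{HX} hold, but $\rho_1(w_1-u_1^*)$ does not converge to $N(0,1)$ for any of the estimators.
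\end{prop}

The discrepancy arises in \cite[Appendix C.2]{HX}. Multiplying by the pseudoinverse of $\mathcal L$ recovers $D^{1/2}(\bw-\bu^*)$ only when $\bm\mu^\top(\bw-\bu^*)=0$, whereas the normalization gives $\one^\top(\bw-\bu^*)=0$. The quantity analyzed there is therefore the one in part (i).

\section{Summary}

Uniform consistency under rapid expansion follows from concentration across cuts, the Laplacian form of the Hessian, and a sequence of medians. The constrained maximizer used in that proof is also stable when one comparison is resampled, which controls the random Hessian in the central limit theorem. We have not tried to sharpen the rate $\Gamma_n$. It would be interesting to extend the resistance bounds of \cite{HLX} to multiway rankings.

\appendix

\section{Proofs Related to Uniform Consistency}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:prep}

Each $\ell_i$ is a sum of at most $M^2$ terms $u_a-\log\sum_{j\in S}\exp(u_j)$ with $a\in S\subseteq T_i$. Put $p_j=\exp(u_j)/\sum_{j'\in S}\exp(u_{j'})$ for $j\in S$, and $p_j=0$ otherwise. Such a term has gradient $\be_a-\bm p$. Its negative Hessian is $\operatorname{diag}(\bm p)-\bm p\bm p^\top$, the Laplacian with weights $p_jp_k$.

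The term is concave and shift invariant, and its derivatives are polynomials in $\bm p$. Subtracting $(\min_{T_i}\bz_t)\one$ from each $\bz_t$ gives (i). At $\bu^*$, the winner $a$ has law $\bm p$: for the marginal MLE this holds given the earlier positions, and for the QMLE it holds for each fixed pair $S$. This gives (ii). On $\bu^*+\K$ we have $p_j\ge e^{-2B-1}/M$ for $j\in S$, and every pair in $T_i$ lies in some $S$. This gives (iii).

For the marginal MLE, (iv) follows from (iii) and the information identity $\Cov(\bg_i)=-\E\nabla^2\ell_i(\bu^*)$. For the QMLE, the upper bound follows from (i). For the lower bound, note that $\bz^\top\bg_i$ equals a constant minus $\sum_{j\in T_i}z_j\pi_i^{-1}(j)$. Exchanging the ranks of a maximizer and a minimizer of $\bz$ on $T_i$ changes this by at least $\osc_i(\bz)$, and every ranking has probability $\gtrsim1$. \qed

\medskip
Integrating (iii) along a segment shows that, for $\bx,\bx'\in\K$ and $\bm\delta=\bx-\bx'$,
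\begin{equation}\label{eq:lap}
\bz^\top\{\nabla l(\bu^*+\bx')-\nabla l(\bu^*+\bx)\}=\sum_i\sum_{\{j,k\}\subseteq T_i}a_{ijk}(z_j-z_k)(\delta_j-\delta_k),\qquad a_{ijk}\asymp1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:uc}}\label{app:uc}

Fix one estimator. By Lemma~\ref{lem:basic}(iii) and connectivity, $l(\bu^*+\cdot)$ is strictly concave on the compact convex set $\K$. Let $\bx$ be its unique maximizer on $\K$.

\smallskip\noindent\textbf{Step I: Noise across a cut.}
Let $U$ be proper and $s=\min\{|U|,|U^c|\}$. By Lemma~\ref{lem:basic}(i)--(ii), $\one_U^\top\bg=\sum_{i\in\partial U}\one_U^\top\bg_i$ is a sum of independent centered variables bounded by a constant $C_0$. By Hoeffding's inequality, it exceeds $C_0\sqrt{14s|\partial U|\log n}$ with probability at most $n^{-7s}$. At most $2n^s$ sets share a value of $s$, and $\sum_{s\ge1}2n^{-6s}\le n^{-4}$. So, with probability at least $1-n^{-4}$,
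\begin{equation}\label{eq:cut}
\one_U^\top\bg\lesssim|\partial U|\sqrt{\log n/h(U)}\qquad\text{for all proper }U.
\end{equation}
We work on this event.

\smallskip\noindent\textbf{Step II: Level sets.}
Let $A=\{k:x_k\ge t\}$ be proper. Lowering $\bx$ slightly on $A$ and recentering does not leave $\K$, so $\one_A^\top\nabla l(\bu^*+\bx)\ge0$. Apply \eqref{eq:lap} with $\bx'=0$ and $\bz=\one_A$:
\begin{equation}\label{eq:flux}
\one_A^\top\bg\ \ge\ \sum_{i\in\partial A}\ \sum_{j\in T_i\cap A,\ k\in T_i\setminus A}a_{ijk}(x_j-x_k)\ \gtrsim\ \sum_{i\in\partial A}\osc_i(\bx).
\end{equation}
The last step holds because all terms are positive, and on a boundary edge $\bx$ attains its maximum in $A$ and its minimum outside $A$.

\smallskip\noindent\textbf{Step III: Medians.}
Put $t_1=\max_kx_k$ and $A_j=\{k:x_k\ge t_j\}$. While $A_j\ne[n]$, let $t_{j+1}$ be a median of the list $(\min_{T_i}\bx)_{i\in\partial A_j}$, chosen from the list. Then $t_{j+1}<t_j$ and $A_j\subsetneq A_{j+1}$, so the process ends at some $t_J=\min_kx_k$.

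At least half of the edges in $\partial A_j$ have minimum $\ge t_{j+1}$. These lie in $A_{j+1}$, so the sequence is admissible. At least half have minimum $\le t_{j+1}$. These satisfy $\osc_i(\bx)\ge t_j-t_{j+1}$, so \eqref{eq:flux} and \eqref{eq:cut} give
\[
t_j-t_{j+1}\le\frac{2}{|\partial A_j|}\sum_{i\in\partial A_j}\osc_i(\bx)\le C\sqrt{\frac{\log n}{h(A_j)}} .
\]
Summing over $j$ yields $\|\bx\|_\infty\le\osc(\bx)\le C\Gamma_n<1$. Thus $\bx$ is interior to $\K$ in the hyperplane $\one^\perp$, and concavity makes $\bu^*+\bx$ the unique maximizer of $l$ on that hyperplane. That is, $\bw=\bu^*+\bx$. The probability that one of the two estimators fails is at most $2n^{-4}\le n^{-3}$. \qed

\subsection{Proofs of Lemma~\ref{lem:block} and Theorem~\ref{thm:ruc}}\label{app:rand}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Since $\beta(U)\gtrsim\xi|U||U^c|/n$, we have $h\gtrsim\xi$. It remains to show that admissible sequences have length $O(\chi\log n)$.

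Consecutive sets $A\subsetneq A'$ satisfy $|\partial A|\le2|\partial(A'\setminus A)|$. Write
\[
n_a=|V_a|,\qquad s_a=|V_a\cap A|,\qquad \Delta_a=|V_a\cap(A'\setminus A)|,\qquad \bar s_a=\min\{s_a,n_a-s_a\}.
\]
Because $\bar s_an_b\le s_a(n_b-s_b)+(n_a-s_a)s_b$,
\[
\sum_{a,b}\beta_{ab}\bar s_an_b\le2\beta(A)\lesssim\chi\beta(A'\setminus A)\le\chi\sum_{a,b}\beta_{ab}\Delta_an_b .
\]
The right side is positive, so some block has $\Delta_a>c\bar s_a/\chi$ for a constant $c>0$. In that block, $s_a$ leaves zero, or $s_a$ grows by a factor $1+c/\chi$, or $n_a-s_a$ shrinks by a factor $1-c/\chi$. This can happen only $O(\chi\log n)$ times per block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ruc}]
A boundary edge contains between $1$ and $M^2$ crossing pairs, so
\begin{equation}\label{eq:pairs}
|\partial U|\asymp\sum_{j\in U,\,k\notin U}N_{jk}.
\end{equation}
In both models, $\xi_-/n\lesssim\E N_{jk}\lesssim\xi_+/n$. Hence $\E|\partial U|\gtrsim\xi_-\min\{|U|,|U^c|\}$, and $\xi_-/\log n\to\infty$. Chernoff's inequality and the union bound of Step I show that, with probability at least $1-n^{-4}$, we have $|\partial U|\asymp\E|\partial U|$ for all $U$.

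For a NURHM, apply Lemma~\ref{lem:block} with one block, $\beta_{11}=\xi_-/n$ and $\chi=\kappa$. For an HSBM, $\E N_{jk}$ depends only on the blocks of $j$ and $k$. Take these values as $\beta_{ab}$, with $\beta_{aa}=\xi_-/n$ for a singleton block, and take $\chi=1$. In both cases $h\gtrsim\xi_-$ and $\Gamma_n\lesssim\varepsilon_n$. Theorem~\ref{thm:uc} and the Borel--Cantelli lemma complete the proof.
\end{proof}

\section{Proofs Related to Asymptotic Normality}

\subsection{Proof of Proposition~\ref{prop:clt}}

Let $\bx$ be the constrained maximizer of Appendix~\ref{app:uc}. It is defined for every outcome, and $\E\osc(\bx)^2\lesssim\Gamma_n^2+n^{-4}\to0$. Let $\bx^{(i)}$ be the same maximizer after $\pi_i$ is replaced by an independent copy $\pi_i'$. Let $\bx^{(ij)}$ be obtained by replacing both $\pi_i$ and $\pi_j$. Put $\tau_i=\osc_i(\bv)$.

\smallskip\noindent\textbf{Step I: Stability.}
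Sort the coordinates of a vector $\bz$ in decreasing order. Let $U_s$ hold the first $s$ of them, and let $\gamma_s\ge0$ be the gap after the $s$th. Then $\osc_i(\bz)=\sum_{s:\,i\in\partial U_s}\gamma_s$, so
\[
[\bz]_2^2\ge\sum_s|\partial U_s|\gamma_s^2\ge h\sum_s\min\{s,n-s\}\gamma_s^2 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:h} give
\begin{equation}\label{eq:res}
\osc(\bz)=\sum_s\gamma_s\lesssim\sqrt{\log n/h}\,[\bz]_2\le\Gamma_n[\bz]_2 .
\end{equation}
Let $l^{(i)}$ be the resampled objective and $\bm\delta=\bx^{(i)}-\bx$. Optimality on $\K$ gives $\bm\delta^\top\nabla l(\bu^*+\bx)\le0\le\bm\delta^\top\nabla l^{(i)}(\bu^*+\bx^{(i)})$. By \eqref{eq:lap} and Lemma~\ref{lem:basic}(i),
\[
[\bm\delta]_2^2\lesssim\bm\delta^\top\{\nabla l(\bu^*+\bx)-\nabla l(\bu^*+\bx^{(i)})\}
\le\bm\delta^\top(\nabla l^{(i)}-\nabla l)(\bu^*+\bx^{(i)})\lesssim\osc_i(\bm\delta).
\]
Combining this with \eqref{eq:res}, we obtain, for every outcome,
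\begin{equation}\label{eq:stab}
[\bx^{(i)}-\bx]_2\lesssim\Gamma_n,\qquad \osc(\bx^{(i)}-\bx)\lesssim\Gamma_n^2 .
\end{equation}

\smallskip\noindent\textbf{Step II: Expansion.}
Put $\bm\phi_i=\{\nabla^2\ell_i(\bu^*)-\E\nabla^2\ell_i(\bu^*)\}\bv$. This vector is centered, depends only on $\pi_i$, and satisfies $|\bm\phi_i^\top\bz|\lesssim\tau_i\osc_i(\bz)$. On the event of Theorem~\ref{thm:uc}, we have $\bv^\top\nabla l(\bu^*+\bx)=0$ and $\osc(\bx)\lesssim\Gamma_n$. Taylor's formula and Lemma~\ref{lem:basic}(i) then give
\[
\bb^\top\bx=\bv^\top\bg+\sum_i\bm\phi_i^\top\bx+O(\Gamma_n^2[\bv]_1).
\]
By \eqref{eq:stab}, we may replace each $\bm\phi_i^\top\bx$ by $Z_i=\bm\phi_i^\top\bx^{(i)}$ without changing the order of the remainder. By hypothesis, that remainder is $o([\bv]_2)$.

\smallskip\noindent\textbf{Step III: The random Hessian.}
First, $\E Z_i^2\lesssim\tau_i^2\,\E\osc(\bx)^2$. Next, for $i\ne j$,
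\[
\E Z_iZ_j=\E\big[\bm\phi_i^\top(\bx^{(i)}-\bx^{(ij)})\cdot\bm\phi_j^\top(\bx^{(j)}-\bx^{(ij)})\big].
\]
Indeed, each of the three extra products has mean zero, because it depends on $\pi_i$ only through $\bm\phi_i$, or on $\pi_j$ only through $\bm\phi_j$.

The pair $(\bx^{(i)},\bx^{(ij)})$ has the law of $(\bx,\bx^{(j)})$. With $\sigma_{ij}^2=\E\osc_i(\bx-\bx^{(j)})^2$, the Cauchy--Schwarz inequality therefore gives
\[
|\E Z_iZ_j|\lesssim(\tau_i\sigma_{ij})(\tau_j\sigma_{ji})\le\tfrac12(\tau_j^2\sigma_{ij}^2+\tau_i^2\sigma_{ji}^2).
\]
Pairing $\tau_j$ with $\sigma_{ij}$ lets us sum over $i$, since $\sum_i\sigma_{ij}^2=\E[\bx-\bx^{(j)}]_2^2\lesssim\Gamma_n^2$ by \eqref{eq:stab}. Hence
\[
\E\Big(\sum_iZ_i\Big)^2\lesssim\{\E\osc(\bx)^2+\Gamma_n^2\}[\bv]_2^2=o([\bv]_2^2).
\]

We conclude that $\bb^\top(\bw-\bu^*)=\bv^\top\bg+o_p([\bv]_2)$. The sum $\bv^\top\bg$ has variance $\asymp[\bv]_2^2$. By \eqref{eq:res}, its independent centered summands are $O(\Gamma_n[\bv]_2)$. Lindeberg's theorem finishes the proof. \qed

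\subsection{Proof of Theorem~\ref{thm:an}}

Assumption~\ref{as:an} implies $\Gamma_n\to0$ and $\mathfrak r\to0$. Since $N_k\le\sum_{j\ne k}N_{jk}\le\mathfrak r\sum_jN_j$, it also implies $\mu_k\to0$. Let $\bb$ be $\be_k-\bm\mu$ for part (i) and $\be_k-\one/n$ for part (ii). In the second case, $\bb^\top(\bw-\bu^*)=w_k-u_k^*$.

\smallskip\noindent\textbf{Step I: Proposition~\ref{prop:clt} applies.}
The matrix $Q=I-\frac12LD^{-1}$ is nonnegative with unit column sums, so $\|Q^t\bb\|_1\le2$. Moreover, $D^{-1/2}QD^{1/2}=I-\frac12\mathcal L$ has spectrum in $[0,1-\lambda/2]$ on $(D^{1/2}\one)^\perp$, and this subspace contains $D^{-1/2}\bb$. Thus
\[
\|Q^t\bb\|_1\le\Big(\sum_jd_j\Big)^{1/2}\|D^{-1/2}Q^t\bb\|_2\lesssim\sqrt{nN_+/N_-}\,e^{-\lambda t/2}.
\]
The vector $\bv=\frac12D^{-1}\sum_{t\ge0}Q^t\bb$ solves $L\bv=\bb$. Use the first bound for $t\le\lambda^{-1}\log(nN_+/N_-)$ and the second for larger $t$. This gives
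\begin{equation}\label{eq:flow}
[\bv]_1\lesssim\sum_jd_j|v_j|\le\sum_t\|Q^t\bb\|_1\lesssim\log(nN_+/N_-)/\lambda .
\end{equation}
On the other hand, $1\lesssim b_k=\be_k^\top L\bv\lesssim\sqrt{N_k}\,[\bv]_2$. Assumption~\ref{as:an} now gives $\Gamma_n^2[\bv]_1/[\bv]_2\to0$. It remains to evaluate $\Var(\bv^\top\bg)$, which is the same for all solutions of $L\bv=\bb$.

\smallskip\noindent\textbf{Step II: The variance in (i).}
If $\bm\mu^\top\bz=0$, then $\lambda\sum_jd_jz_j^2\le\bz^\top L\bz$ by the definition of $\lambda$. With $\epsilon=\sqrt{\mathfrak r/\lambda}\to0$, it follows that
\begin{equation}\label{eq:nbr}
\sum_{j\ne k}N_{jk}|z_j|\le\Big(\sum_{j\ne k}\frac{N_{jk}^2}{N_j}\Big)^{1/2}\Big(\sum_jN_jz_j^2\Big)^{1/2}\lesssim\epsilon\sqrt{N_k}\,[\bz]_2 .
\end{equation}
Let $\bm r$ solve $L\bm r=W\be_k/d_k-\bm\mu$ with $\bm\mu^\top\bm r=0$. By \eqref{eq:nbr},
\[
[\bm r]_2^2\asymp\bm r^\top L\bm r=\sum_{j\ne k}W_{jk}r_j/d_k\lesssim\epsilon[\bm r]_2/\sqrt{N_k}.
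\]
Hence $\Var(\bm r^\top\bg)=o(1/N_k)$. Since $L(\be_k/d_k+\bm r)=\be_k-\bm\mu$ and $\Var(g_k/d_k)=\rho_k^{-2}\asymp1/N_k$, part (i) follows.

\smallskip\noindent\textbf{Step III: The variance in (ii).}
Now $\bv=\be_k/d_k+\bq+\bm r$, and $\eta_n\asymp[\bq]_2^2$. The $k$th equation of $L\bq=\bm\mu-\one/n$ reads $d_kq_k=\mu_k-1/n+\sum_{j\ne k}W_{jk}q_j$. Together with \eqref{eq:nbr}, it gives
\[
|\Cov(g_k,\bq^\top\bg)|\lesssim N_k|q_k|+\sum_{j\ne k}N_{jk}|q_j|\lesssim\mu_k+\frac1n+\epsilon\sqrt{N_k\eta_n}=o(1+N_k\eta_n).
\]
Therefore $\Var(\bv^\top\bg)=(1+o(1))(\rho_k^{-2}+\eta_n)$, which proves the limit in (ii). The bound on $\eta_n$ follows from
\[
[\bq]_2^2\asymp\bq^\top L\bq=-\frac1n\sum_jq_j\le\frac1n\Big(\sum_j\frac1{d_j}\Big)^{1/2}\Big(\sum_jd_jq_j^2\Big)^{1/2}\lesssim\frac{[\bq]_2}{\sqrt{\lambda nN_-}} .
\]
Finally, by (ii), $\rho_k(w_k-u_k^*)$ equals $(1+\rho_k^2\eta_n)^{1/2}$ times an asymptotically standard normal variable. This proves (iii). \qed

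\subsection{Proof of Theorem~\ref{thm:ran}}

Treat both models as NURHMs. By Appendix~\ref{app:rand} and Chernoff's inequality for each $N_{jk}$, the following hold almost surely for all large $n$:
\[
\xi_-\lesssim h\le N_-\le N_+\lesssim\xi_+,\qquad
\Gamma_n^2\lesssim\frac{\kappa^2(\log n)^3}{\xi_-},\qquad
\mathfrak r\lesssim\frac\kappa n+\frac{\log n}{\xi_-}.
\]
Cheeger's inequality \cite{Chung} states that $\lambda\ge\Phi^2/2$, where
\[
\Phi=\min_{U\text{ proper}}\frac{\sum_{j\in U,k\notin U}W_{jk}}{\min\{\sum_{j\in U}d_j,\ \sum_{j\notin U}d_j\}} .
\]
Here $\Phi\gtrsim h/N_+\gtrsim1/\kappa$, so $1/\lambda\lesssim\kappa^2$. The two quantities in Assumption~\ref{as:an}, and $N_k\eta_n$, are therefore bounded respectively by constant multiples of
\[
\frac{\kappa^{9/2}(\log n)^4}{\sqrt{\xi_-}},\qquad \frac{\kappa^3}n+\frac{\kappa^2\log n}{\xi_-},\qquad \frac{\kappa^3}n .
\]
All three tend to zero. Apply Theorem~\ref{thm:an}(iii) conditionally on the hypergraphs, and then use dominated convergence. \qed

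\subsection{Proof of Proposition~\ref{prop:ex}}

Put $V_2=V_1^c$. We have $N_{jk}\asymp n^4$ for pairs inside $V_1$ and $N_{jk}\asymp n^3$ for all other pairs. Thus $N_j\asymp n^5$ on $V_1$, $N_j\asymp n^4$ on $V_2$, and $\mathfrak r\asymp1/n$. By \eqref{eq:pairs} and Lemma~\ref{lem:block}, $\Gamma_n\lesssim(\log n)^{3/2}/n^2$.

The stochastic matrix $P=D^{-1}W$ has $P_{jk}\gtrsim1/n$ for every $j$ and every $k\in V_1\setminus\{j\}$. Any two rows therefore share mass at least some constant $c>0$, so $\osc(P\bz)\le(1-c)\osc(\bz)$. Since $P$ is similar to $I-\mathcal L$, this gives $\mathfrak s\ge c$. The left side of \eqref{eq:HX} is then $O(\log n/\sqrt n)$. The quantity required to vanish in \cite[Assumption 10]{HX} is
\[
\frac{\log n}{\mathfrak s^3N_-^{3/2}}\max\big\{\Gamma_nN_+^{3/2}\sqrt{\log n},\ N_+\log n\big\}\lesssim\frac{(\log n)^3}{\sqrt n}.
\]

However, $\one_{V_2}^\top L\bq=\sum_{j\in V_2}\mu_j-|V_2|/n\to-1/2$, while $\one_{V_2}^\top L\one_{V_2}\asymp|\partial V_2|\asymp n^5$. The Cauchy--Schwarz inequality gives $\eta_n\asymp\bq^\top L\bq\gtrsim n^{-5}$. Hence $N_1\eta_n\gtrsim1$, and Theorem~\ref{thm:an}(iii) rules out the limit $N(0,1)$. \qed

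\end{document}
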